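\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Conf}{\operatorname{Conf}}
\numberwithin{equation}{section}

\begin{document}

\title[Tail processes for all Macdonald parameters]{Tail processes of the $q$--$zw$ measures\\ for all Macdonald parameters}
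\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuenca, Gorin and Olshanski proved that the $q$--$zw$ measures, magnified near the origin, converge weakly to a stationary determinantal process. We find the tail behavior of Olshanski's $(q,t)$-deformation of these measures for all $q,t\in(0,1)$. If $\log_q t$ is rational, the convergence holds in total variation and the scaling group of the limit is $q^\Z\cap t^\Z$. If $\log_q t$ is irrational, there is no stationary limit and the tail is quasi-periodic. We also show that all these measures are diffuse. For $t=q$ we prove the conjecture that the basic hypergeometric kernel is a projection, and we find the exact rate of convergence to the tail process.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

The $q$--$zw$ measures of Gorin and Olshanski \cite{GO} are determinantal point processes on the lattice $\mathfrak L=\zeta_-q^\Z\sqcup\zeta_+q^\Z$, where $\zeta_-<0<\zeta_+$. Their particles accumulate at $0$ and nowhere else. The main theorem of Cuenca, Gorin and Olshanski \cite{CGO} describes this accumulation: after magnification by $q^{-n}$, the measure converges weakly to a $q$-invariant \emph{tail process}, governed by the elliptic tail kernel. The proof is an asymptotic analysis of an explicit correlation kernel.

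Olshanski \cite{O1,O2} later added the second Macdonald parameter $t$ to the construction. The resulting processes are infinite-particle $q$-analogues of beta ensembles, and for general $t$ no formula for their correlation functions is known. In \cite[\S1.4, items 5 and 6]{O2} he suggested that they are always diffuse. He also asked for a construction of the tail process when $t=q^2,q^3,\dots$, noting that a new approach is needed. To our knowledge, both problems have remained open for every $t\ne q$.

We solve both problems for all $q,t\in(0,1)$. The answer to the second one depends on whether $\tau:=\log_qt$ is rational.

\subsection{The measures $M^{\al,\be,\ga,\de}$}

We write $(u)_\infty=\prod_{k\ge0}(1-uq^k)$ and $\theta(u)=(u)_\infty(q/u)_\infty$; several arguments stand for a product. When $\tau$ is a positive integer, $M^{\al,\be,\ga,\de}$ is the limit as $N\to\infty$ of the probability measures on $N$-point subsets of $\mathfrak L$ with weights proportional to
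\begin{equation}\label{integer}
\prod_{i=1}^N|x_i|\frac{(\al x_i,\be x_i)_\infty}{(\ga t^{1-N}x_i,\de t^{1-N}x_i)_\infty}\prod_{i\ne j}\prod_{k=0}^{\tau-1}|x_i-q^kx_j|.
\end{equation}
The case $\tau=1$ gives the $q$--$zw$ measures. For general $\tau>0$ each particle lives on its own lattice. The definition, and the admissibility condition on $(\al,\be,\ga,\de)$, are given in Section \ref{sec:def}.

Let $\Conf$ be the space of subsets of $\R^*=\R\setminus\{0\}$ in which no two distinct points have their ratio in $(t,t^{-1})$. It is compact in the vague topology, and weak convergence refers to this space. For a measure $M$ on $\Conf$ and $a>0$, let $aM$ be its image under $X\mapsto aX$. Let $\dist_s(M,M')$ be the total variation distance between the laws of $X\cap[-s,s]$ under $M$ and $M'$.

\subsection{Summary of results}

In the following statements $M=M^{\al,\be,\ga,\de}$, with admissible parameters.

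\subsubsection{The tail process}

\begin{theorem}[proved in Section \ref{sec:limit}]\label{thm:main}
Let $q,t\in(0,1)$ be arbitrary.

\textup{(i)} If $\tau$ is rational, there is a point process $M^{\ga,\de}$, independent of $\al,\be$ and invariant under the group $q^\Z\cap t^\Z$, such that
\[\dist_s(M,M^{\ga,\de})\to0,\qquad s\to0.\]

\textup{(ii)} If $\tau$ is irrational, there is a weakly continuous family of point processes $M^{\ga,\de}_\sigma$, indexed by the circle $\sigma\in\R_{<0}/q^\Z$ and independent of $\al,\be,\zeta_\pm$, such that $t^{-1}M^{\ga,\de}_\sigma=M^{\ga,\de}_{\sigma/t}$ and
\[t^{-n}M-M^{\ga,\de}_{\zeta_+\zeta_-t^{-n}}\to0\quad\text{weakly},\qquad n\to\infty.\]

Both statements remain true, with the same limits, for every probability measure absolutely continuous with respect to $M$.
\end{theorem}

The case $t=q$ of (i) already strengthens \cite[Thm.~1.1]{CGO}, because it controls the infinitely many particles near $0$ all at once. The next result shows that the form of Theorem \ref{thm:main} cannot be simplified.

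\begin{theorem}[proved in Section \ref{sec:symmetry}]\label{thm:periods}
Let $\rho\in(0,1)$. The sequence $\rho^{-n}M$ converges weakly if and only if $\rho\in q^\Z\cap t^\Z$.
\end{theorem}

Thus for $t=q^2,q^3,\dots$ the tail process requested in \cite{O2} exists, but it breaks the symmetry of $\mathfrak L$: it is invariant under $t$ and not under $q$. For irrational $\tau$, no geometric sequence of magnifications has a limit.

\subsubsection{Absence of atoms}

\begin{theorem}[proved in Section \ref{sec:infinite}]\label{thm:diffuse}
For all $q,t\in(0,1)$ the measure $M$ is diffuse.
\end{theorem}

For $t=q$ this is \cite[Thm.~1.2]{CGO}.

\subsubsection{The projection property}

In the last two theorems $t=q$ and, as in \cite{CGO}, $0<\al\be<q^2\ga\de$. Then $M$ is determinantal, and its kernel $K^{\al,\be,\ga,\de}$ is called the basic hypergeometric kernel. The following statement was conjectured in \cite[\S1.3.3]{CGO} on the basis of computer experiments.

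\begin{theorem}[proved in Section \ref{sec:projection}]\label{thm:projection}
The kernel $K^{\al,\be,\ga,\de}$ defines an orthogonal projection in $\ell^2(\mathfrak L)$.
\end{theorem}

\subsubsection{The rate of convergence}

\begin{theorem}[proved in Section \ref{sec:rate}]\label{thm:rate}
Let $\ga\ne\de$ and $\mu:=q\max(|\ga/\de|,|\de/\ga|)$, so that $\mu<1$. There is $C$ such that $\dist_{q^n}(M,M^{\ga,\de})\le C\mu^n$ for all $n\ge0$. If moreover $\ga\ne-\de$ and $\{\al,\be\}\cap\{q\ga,q\de\}=\varnothing$, there is $c>0$ such that $\dist_{q^n}(M,M^{\ga,\de})\ge c\mu^n$ for all $n\ge0$.
\end{theorem}

For $t\ne q$ we obtain neither a rate nor a closed formula for the correlation functions.

\subsubsection{The method}

We list the particles by decreasing absolute value. In logarithmic coordinates they form a gas with Gaussian confinement and exponentially decaying interaction, much like the one-dimensional Coulomb gas \cite{Ku}. Their signs trace a directed path in $\Z^2$, and the weights depend on the position of this path through a rotation of a torus.

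For irrational $\tau$ this is a walk in a quasi-periodic environment. Such walks can behave erratically when the frequency is Liouville \cite{DFS}. Here no arithmetic condition is needed, for two reasons. First, the partition function is known exactly \cite{IF}, which yields diffusive estimates for the path in both directions of time. Second, the weights are log-supermodular. Together these facts give a local lower bound for the law of the endpoint of the path, and a Doeblin-type argument finishes the proof.

\subsection{Organization of the article}

Section \ref{sec:def} rewrites the ensembles in a local form, and Section \ref{sec:apriori} contains the basic estimates. The infinite-particle measures are constructed in Section \ref{sec:infinite}. Section \ref{sec:local}, needed only for irrational $\tau$, proves the local lower bound. Sections \ref{sec:limit} and \ref{sec:symmetry} treat the tail process and its symmetries. Sections \ref{sec:projection} and \ref{sec:rate} concern the case $t=q$. Appendix \ref{app} evaluates the partition function.

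\section{The hypergeometric ensembles in local form}\label{sec:def}

\subsection{Configurations and phases}

Let $\LL$ be the closure in $\R^*$ of $\zeta_+q^\Z t^\Z\cup\zeta_-q^\Z t^\Z$. It is discrete if $\tau$ is rational and equals $\R^*$ otherwise.

\begin{definition}
A pair $(a,b)\in(\C^*)^2$ is \emph{admissible} if $(1-ax)(1-bx)>0$ for all $x\in\LL$. A quadruple $(\al,\be,\ga,\de)$ is \emph{admissible} if $(\ga,\de)$ is admissible, $(\al,\be)$ is admissible or equal to $(0,0)$, and $\al\be<q\ga\de$.
\end{definition}

An admissible pair has $ab>0$. Either $b=\bar a\notin\R$ (the principal series), or $a^{-1}$ and $b^{-1}$ lie in the same gap of $\LL$ (the complementary series, which exists only for rational $\tau$).

A \emph{phase} is a pair $\om=(\om_+,\om_-)\in\LL^2$ with $\om_+>0>\om_-$, each component being taken modulo $q^\Z$. The set $\Omega$ of phases is finite for rational $\tau$ and is a two-dimensional torus otherwise. We write $\zeta=(\zeta_+,\zeta_-)$. For $v=(v_+,v_-)\in\Z^2$ put
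\[|v|=v_++v_-,\qquad \om[v]=(t^{-v_-}\om_+,\,t^{-v_+}\om_-).\]

A \emph{configuration of phase $\om$} is a finite or infinite set $X$ whose positive and negative points have the form
\[x_i^\pm=\om_\pm t^{i-1}q^{m_i^\pm},\qquad m_i^\pm\in\Z,\quad m_1^\pm\le m_2^\pm\le\cdots.\]
In particular $|x^\pm_{i+1}|\le t|x_i^\pm|$. The \emph{type} $[X]\in\Z^2$ of a finite configuration records its numbers of positive and negative points. We abbreviate $\om[[X]]$ to $\om[X]$.

We enumerate $X$ so that $|x_1|\ge|x_2|\ge\cdots$, with the positive point first in case of a tie. Let $X_{\le m}$ consist of the first $m$ points and $X_{>m}$ of the remaining ones, and put
\[z_k=t^{1-k}x_k,\qquad \om(k)=\om[X_{\le k}].\]
Then $t^{-k}X_{>k}$ is a configuration of phase $\om(k)$. In particular $z_k\in\om(k-1)_\pm q^\Z$, according to the sign of $z_k$. The \emph{height} of an $m$-point configuration $U$ is $\hgt U=|z_m|$, and $\hgt\varnothing=\infty$.

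\subsection{The weights}

We use freely the identities $\theta(qu)=\theta(1/u)=-\theta(u)/u$. Define
\begin{gather*}
w(z)=\frac{|z|}{\theta(\ga z,\de z)},\qquad \psi(u)=(1-u)\frac{(qu/t)_\infty}{(tu)_\infty},\\
\kappa(\om)=(q,t)_\infty\,\om_+\frac{\theta(\om_-/\om_+,\ \ga\de\om_+\om_-)}{\theta(\ga\om_+,\de\om_+,\ga\om_-,\de\om_-)}.
\end{gather*}
The function $w$ is positive on $\LL$, and $\psi$ is positive on $(-\infty,t]$. The function $\kappa$ is well defined, continuous and positive on $\Omega$. For an $N$-point configuration of phase $\om$ set
\begin{equation}\label{nu}
\nu^\om(X)=\prod_{k=1}^N\frac{w(z_k)}{\kappa(\om(k-1))}\prod_{k<l}\psi(x_l/x_k).
\end{equation}
We drop the superscript when the phase is clear.

Let $U$ be an $m$-point configuration of phase $\om$ and $Y$ a configuration of phase $\om[U]$. Put
\[U*Y=U\cup t^mY,\qquad\Psi(U,Y)=\prod_{u\in U,\,y\in Y}\psi(t^my/u).\]
We call $Y$ \emph{compatible} with $U$ if $t^m|y|\le t|u|$ whenever $y\in Y$ and $u\in U$ have the same sign. Then $U*Y$ is a configuration of phase $\om$. We say that $Y$ \emph{follows} $U$ if in addition $(U*Y)_{\le m}=U$. This is the case whenever $|y_1|\le\hgt U$.

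\begin{lemma}\label{lem:nu}
\textup{(i)} Formula \eqref{nu} gives the same value for every enumeration of $X$ in which the points of each sign appear by decreasing absolute value.

\textup{(ii)} If $Y$ is finite and compatible with $U$, then $\nu^\om(U*Y)=\nu^\om(U)\Psi(U,Y)\nu^{\om[U]}(Y)$.

\textup{(iii)} If $Y$ follows $U$, then $|\ln\Psi(U,Y)|\le C|y_1|/\hgt U\le C/t$, where $C=C(q,t)$.

\textup{(iv)} If the configuration $X'$ is obtained from the $N$-point configuration $X$ by moving a point $x$ to $qx$, then
\begin{equation}\label{ratio}
\frac{\nu(X')}{\nu(X)}=q\ga\de t^{2-2N}x^2\prod_{y\in X\setminus\{x\}}\varrho_x(y),\qquad
\varrho_x(y):=\frac{y-qx}{y-qx/t}\cdot\frac{y-tx}{y-x}.
\end{equation}
\end{lemma}

\begin{proof}
(i) It suffices to swap two points of opposite signs in positions $k+1,k+2$. Denote them by $t^kx>0>t^ky$, so that $\om(k)=(x,y)$. We need
\[\frac{w(x)w(y/t)}{\kappa(x,y/t)}\,\psi(y/x)=\frac{w(x/t)w(y)}{\kappa(x/t,y)}\,\psi(x/y).\]
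This follows from the identities
\[\frac{w(x)w(y)}{\kappa(x,y)}=\frac{|y|}{(q,t)_\infty\,\theta(y/x,\ga\de xy)},\qquad\frac{\psi(u)}{\psi(1/u)}=t\,\frac{\theta(u/t)}{\theta(tu)}.\]

(ii) By (i), we may list $U$ before $t^mY$.

(iii) The arguments of $\psi$ lie in $[-1,t]$, where $\ln\psi(u)=O(|u|)$. Their absolute values sum to at most $4(1-t)^{-2}t^m|y_1|/|u_m|$, and $t^m|y_1|\le|u_m|$.

(iv) Use the same enumeration for $X$ and $X'$. We have $w(qz)=q\ga\de z^2w(z)$. Also $\psi(qx/y)/\psi(x/y)=\varrho_x(y)$ and $\psi(y/(qx))/\psi(y/x)=t^{-2}\varrho_x(y)$.
\end{proof}

Put
\[\eta(z)=\Big(\frac q{\ga z},\frac q{\de z}\Big)_\infty,\qquad E_N(X)=\prod_{x\in X}\eta(t^{1-N}x),\qquad F(X)=\prod_{x\in X}(\al x,\be x)_\infty.\]
Note that $w(z)\eta(z)=|z|/(\ga z,\de z)_\infty$.

\begin{proposition}\label{prop:Z}
For every phase $\om$, the sum of $\nu^\om(X)E_N(X)F(X)$ over all $N$-point configurations of phase $\om$ equals
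\begin{equation}\label{Z}
Z_N(\al,\be):=\prod_{i=0}^{N-1}\frac{(\al t^i/\ga,\ \al t^i/\de,\ \be t^i/\ga,\ \be t^i/\de)_\infty}{(t^{i+1},\ \al\be t^i/(q\ga\de))_\infty}.
\end{equation}
\end{proposition}

In a different normalization this is the bilateral $q$-Selberg sum of Ito and Forrester \cite{IF}, which extends formulas of Askey--Evans, Tarasov--Varchenko \cite{TV} and Stokman \cite{St2}. Since the normalization matters here, we give a proof in Appendix \ref{app}. The essential point is that $Z_N$ does not depend on $\om$, and that $Z_N(0,0)$ does not depend on $\ga,\de$ either.

All terms of the sum are positive, so no factor in \eqref{Z} vanishes. Hence $Z_N(\al,\be)$ has a finite positive limit as $N\to\infty$. Moreover $Z_N(t^m\al,t^m\be)$ is bounded uniformly in $m$ and $N$. We define the probability measures
\begin{equation}\label{MN}
M_N^\om(X)=\nu^\om(X)E_N(X)F(X)/Z_N(\al,\be),
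\end{equation}
and $M^{\al,\be,\ga,\de}=\lim_{N\to\infty}M_N^\zeta$.

\begin{remark}
The measures $M_N^\zeta$ are the hypergeometric ensembles of \cite{O2}. For integer $\tau$, the function $\kappa$ is constant along the configuration and $w(z_k)$ is proportional to $|x_k|^{2\tau(N-k)}w(t^{1-N}x_k)$, so \eqref{MN} is \eqref{integer}. For general $\tau$, the weights in \cite{O2} are of the form introduced by Stokman \cite{St1}. On configurations of a fixed type they are determined by the ratios \eqref{ratio}. The constants attached to the different types are fixed by the symmetry of the big $q$-Jacobi difference operator. This symmetry requires that the weight divided by $|x|$ have the same limit when a point $x$ tends to $0$ from either side. The weight \eqref{MN} has this property, as one sees by listing $x$ last.

The existence of the limit is the main theorem of \cite{O2}. We obtain it again in Theorem \ref{thm:exist}, together with the continuity in $\om$ that we need. No result of \cite{O2} is used in the proofs.
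\end{remark}

\section{A priori estimates}\label{sec:apriori}

Rescaling the real line, we assume in Sections \ref{sec:apriori}--\ref{sec:symmetry} that $\ga\de=1$. Put $r=-\ln q$. The constants $C,c>0$, and those implicit in $\asymp$, may depend on the fixed parameters. They do not depend on phases, configurations or numbers of particles. In the principal series they can be chosen locally uniformly in $\ga$.

\begin{lemma}\label{lem:edge}
\textup{(i)} For $N\ge m$ and every finite configuration $X$ we have $c\le E_N(X)\le CE_m(X)$. If $X$ has $m$ points and $\hgt X\ge s$, then $E_m(X)\le C(s)$.

\textup{(ii)} Let $\eps>0$, and let $\al,\be\in\C$ satisfy $|\al\be|\le q^{1+\eps}$. Then for $z\in\LL$ and $k\ge0$,
\[w(z)\eta(z)\,|(\al t^kz,\be t^kz)_\infty|\le C\min(|z|,|z|^{-\eps}).\]
\end{lemma}

\begin{proof}
The function $\Gamma_a(z)=|z|\exp(r^{-1}\ln^2(\sqrt a\,|z|))$ satisfies $\Gamma_a(qz)=\Gamma_a(z)/(az^2)$. Hence $\theta(\ga z,\de z)\asymp\Gamma_1(z)$ on $\LL$.

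(i) We have $\eta(z)\asymp\Gamma_1(z)$ for $|z|\le1$. So there is $s_0>0$ such that for $|z|\le s_0$ we have $\eta(z)\ge1$ and $\eta(t^{-j}z)\le\eta(z)$ for all $j\ge0$. For $|z|\ge s$ we have $|\ln\eta(z)|\le C(s)/|z|$. Finally, the sum of $1/|z|$ over the points of a configuration with $|z|\ge s$ is at most $2/((1-t)s)$. These facts give all three bounds.

(ii) The bound is clear for $|z|\le1$. Choose $a\ge|\al|$ and $b\ge|\be|$ with $ab=q^{1+\eps}$. For $|z|\ge1$ the left-hand side is at most
\[\frac{|z|\,(-a|z|,-b|z|)_\infty}{(\ga z,\de z)_\infty}\asymp\frac{|z|\,\Gamma_{ab}(z)}{\Gamma_1(z)}\asymp|z|^{-\eps}.\qedhere\]
\end{proof}

Fix $\eps\in(0,1]$ with $\al\be\le q^{1+\eps}$.

\begin{lemma}\label{lem:tails}
\textup{(i)} We have $M_N^\om(X_{\le m}=U)\le CM_m^\om(U)$ for $m\le N$.

\textup{(ii)} Let $Q$ be a probability measure on $N$-point configurations, $N\le\infty$, such that $Q(X_{\le m}=U)\le C_0M_m^\om(U)$ for all finite $m\le N$ and all $U$. Then for $0<s<1$,
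\begin{equation}\label{tails}
Q\big(|z_m|\notin[s,s^{-1}]\big)\le C_0Cs^\eps,\qquad Q\big(|z_k|<s\text{ for all }m<k\le m+l\big)\le C_0(Cs)^l.
\end{equation}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:nu}(ii), the left-hand side equals
\[\frac{\nu(U)E_N(U)F(U)}{Z_N(\al,\be)}\sum_{Y\text{ follows }U}\Psi(U,Y)\,\nu^{\om[U]}(Y)E_{N-m}(Y)F(t^mY).\]
The sum is at most $CZ_{N-m}(t^m\al,t^m\be)\le C$, and $E_N(U)\le CE_m(U)$.

(ii) Splitting off the last point in the same way and using Lemma \ref{lem:edge}(ii), we get
\[M_k^\om(X)\le CM_{k-1}^\om(X_{\le k-1})\min(|z_k|,|z_k|^{-\eps}).\]
Given $X_{\le k-1}$, the variable $z_k$ ranges over two geometric progressions. Summing with $k=m$ gives the first bound. Summing successively with $k=m+l,\dots,m+1$ gives the second.
\end{proof}

Now let $\al=\be=0$. By Lemma \ref{lem:edge}(i), $\nu^\om\le CM_m^\om$ on $m$-point configurations. So Lemma \ref{lem:tails}(ii) applies, with a fixed $C_0$, both to $Q=M_N^\om$ and to every $Q$ satisfying
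\begin{equation}\label{dominated}
Q(X_{\le m}=U)\le C_\Psi\,\nu^\om(U),
\end{equation}
where $C_\Psi$ is the upper bound for $\Psi$ from Lemma \ref{lem:nu}(iii). Fix $\la\in(0,1)$ so small that for all these measures
\begin{equation}\label{lambda}
Q\big(|z_m|\notin[\la,\la^{-1}]\big)\le\tfrac14,\qquad Q\big(|z_k|<\la\text{ for all }m<k\le m+l\big)\le C2^{-l}.
\end{equation}

A finite configuration is \emph{good} if its height is at least $\la$. It is \emph{tame} if it is good and $|z_1|\le\la^{-1}$. A time $m$ is \emph{good} for $X$ if $X_{\le m}$ is good. By \eqref{lambda}, tame configurations have $M_n^\om$-probability at least $1/2$. Since $E_n\asymp1$ on them,
\begin{equation}\label{tame}
\sum_{X\text{ tame},\ \#X=n}\nu^\om(X)\asymp1.
\end{equation}

We will also need a way to gain height. For $i,j\ge1$, the \emph{ladder} $\Lambda(i,j)$ of phase $\om$ is the configuration
\[\{x^+,tx^+,\dots,t^{i-1}x^+\}\cup\{x^-,tx^-,\dots,t^{j-1}x^-\},\qquad x^\pm\in\om_\pm q^\Z,\quad q\la<|x^\pm|\le\la.\]
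It follows every good configuration after which it has the right phase, and
\begin{equation}\label{ladder}
\hgt\Lambda(i,j)\ge q\la t^{-\min(i,j)},\qquad\nu^\om(\Lambda(i,j))\ge c(i,j)>0.
\end{equation}
Fix $p$ with $q\la t^{-p}\ge\la^{-1}$.

\section{The infinite-particle measures and the absence of atoms}\label{sec:infinite}

Let $\mathcal X$ be the space of pairs $(\om,X)$, where $X$ is a configuration of phase $\om$. Convergence in $\mathcal X$ means convergence of $\om$ and of each $x_i^\pm$, where absent points are set equal to $0$. The sets $\{|x_1|\le R\}$ are compact.

\begin{definition}
A \emph{Gibbs family} over $\om$ is a family $(Q^v)_{v\in\Z_{\ge0}^2}$, where $Q^v$ is a probability measure on infinite configurations of phase $\om[v]$, with the following property. For every $v$ and every finite $U$ of phase $\om[v]$,
\begin{equation}\label{gibbs}
Q^v(U*dY)=\nu^{\om[v]}(U)\,\Psi(U,Y)\,Q^{v+[U]}(dY)
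\end{equation}
on the set of $Y$ compatible with $U$.
\end{definition}

Each $Q^v$ satisfies \eqref{dominated}, and hence \eqref{lambda}.

\begin{lemma}\label{lem:good}
Let $(Q^v)$ be a Gibbs family and $U$ a good $m$-point configuration. Then
\begin{equation}\label{cylinder}
Q^v(X_{\le m}=U)\asymp\nu(U),
\end{equation}
with constants independent of the family. If $U'$ is a good $m'$-point configuration of phase $\om[v+[U]]$ with $|u_1'|\le\hgt U$, then
\begin{equation}\label{extend}
Q^v(X_{\le m+m'}=U*U'\mid X_{\le m}=U)\ge c\,\nu(U').
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{cylinder} is \eqref{dominated}. By \eqref{gibbs},
\[Q^v(X_{\le m}=U)\ge c\,\nu(U)\,Q^{v+[U]}(|y_1|\le\hgt U).\]
If $\hgt U\ge\la^{-1}$, the last factor is at least $3/4$. Taking $U=\Lambda(p,p)$, we get $Q^v(|x_1|\le\la)\ge c$ for every $v$. So the last factor is at least $c$ for every good $U$, which proves \eqref{cylinder}. For \eqref{extend}, note that $U*U'$ is good and $\nu(U*U')\asymp\nu(U)\nu(U')$.
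\end{proof}

\begin{theorem}\label{thm:exist}
There is a weakly continuous family $(P^\om)_{\om\in\Omega}$ of probability measures on $\mathcal X$ such that $(P^{\om[v]})_v$ is the unique Gibbs family over $\om$. For admissible parameters, $M_N^\om$ converges weakly to the probability measure proportional to $F\cdot P^\om$, and this limit satisfies \eqref{tails}.
\end{theorem}

\begin{proof}
\emph{Step 1: uniqueness.} We use the classical comparison argument for one-dimensional Gibbs measures, cf.\ \cite[\S8.3]{Ge}. Let $Q,\tilde Q$ be Gibbs families over $\om$. By \eqref{lambda}, almost every configuration has infinitely many good times. Stopping at the first good time $\ge m$, we split any cylinder $\{X_{\le m}=U\}$ into good cylinders, up to a set which is null for both families. So \eqref{cylinder} gives $Q^v\ge c\tilde Q^v$ for all $v$, with a constant $c\in(0,1)$ that works for any two Gibbs families.

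The family $(Q-c\tilde Q)/(1-c)$ is again Gibbs. Iterating, we get $Q\ge(1-(1-c)^n)\tilde Q$ for all $n$. Hence $Q=\tilde Q$.

\emph{Step 2: existence.} Let $\al=\be=0$ and $\om_N\to\om$. By \eqref{tails}, for each $v$ the measures $M_{N-|v|}^{\om_N[v]}$ are tight, and their limit points live on infinite configurations. For an $m$-point $U$, Lemma \ref{lem:nu}(ii) gives
\[M_N^\om(U*Y)=\frac{Z_{N-m}(0,0)}{Z_N(0,0)}\,E_N(U)\,\nu^\om(U)\Psi(U,Y)\,M_{N-m}^{\om[U]}(Y).\]
The first two factors tend to $1$. Locally in $\om$, compatibility is a condition on the integers $m_i^\pm$ which is both open and closed, and $\nu$ and $\Psi$ are continuous. So every joint subsequential limit is a Gibbs family over $\om$.

By Step 1, $M_N^{\om_N}$ converges to a limit $P^\om$ that depends only on $\om$. Since the sequence $\om_N\to\om$ was arbitrary, $P^\om$ is continuous in $\om$.

\emph{Step 3.} For general $\al,\be$, the measure $M_N^\om$ is obtained from the one with $\al=\be=0$ by multiplying by $F$ and by a convergent constant. The function $F$ is continuous, and the measures $M_N^\om$ are tight by \eqref{tails}. This gives the convergence. The bound of Lemma \ref{lem:tails}(i) passes to the limit.
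\end{proof}

In particular, $M^{\al,\be,\ga,\de}$ is equivalent to $P^\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:diffuse}]
It suffices to treat $P^\zeta$. By \eqref{extend}, after a good time each of the two ladders $\Lambda(p,p+1)$ and $\Lambda(p+1,p)$ appears with conditional probability at least $c$. So any prescribed next $2p+1$ points appear with conditional probability at most $1-c$. A configuration with infinitely many good times therefore has mass $0$. The remaining configurations form a null set.
\end{proof}

\begin{remark}
The degenerate series of \cite{O2} has $\al\in\zeta_+^{-1}q^\Z$, $\be\in\zeta_-^{-1}q^\Z$ and $\ga=\bar\de$. In this case $F$ is bounded, continuous and nonnegative on configurations of phase $\zeta$. So the limit measure is again proportional to $F\cdot P^\zeta$, and Theorems \ref{thm:main}--\ref{thm:diffuse} hold for it as well.
\end{remark}

\section{A local lower bound for irrational $\tau$}\label{sec:local}

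In this section $\tau$ is irrational, so we may write $\ga=\bar\de=e^{i\phi}$ with $0<\phi<\pi$. Fix a phase $\om$ and $n\ge1$. For $v,v'\in\Z^2$ with $|v'|=|v|+n$, let $S(v,v')$ be the total $\nu^{\om[v]}$-weight of the tame configurations of type $v'-v$.

\begin{proposition}\label{prop:local}
There are $c>0$ and $n_0$ such that for all $\om$, $v$ and $n\ge n_0$, the bound $S(v,v')\ge c/\sqrt n$ holds for at least $c\sqrt n$ consecutive points $v'$ of the line $|v'|=|v|+n$.
\end{proposition}

\subsection{Diffusive estimates}

We first show that
\begin{equation}\label{rowcol}
\sum_{v'}S(v,v')\asymp1,\qquad\sum_vS(v,v')\asymp1.
\end{equation}
The first relation is \eqref{tame}. For the second, put $\om^*=(1/\om_+,1/\om_-)$. For an $n$-point configuration $X$ of phase $\om$, put $X^*=\{t^{n-1}/x:x\in X\}$. Then $X^*$ has phase $\om(n)^*$. Listing it in the order opposite to that of $X$, we find $z_k^*=1/z_{n+1-k}$, and its successive phases are $\om(n-k)^*$. Since $w(1/z)=w(z)$ and $\kappa(\om^*)=\kappa(\om)$,
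\[\kappa(\om)\,\nu^\om(X)=\kappa(\om(n))\,\nu^{\om(n)^*}(X^*).\]
The map $X\mapsto X^*$ is a bijection from the tame configurations counted in $\sum_vS(v,v')$ onto all tame $n$-point configurations of phase $\om[v']^*$. So the second relation also follows from \eqref{tame}.

Next we vary $\phi$. Consider the $q$-periodic function
\[g(y)=\frac{\partial}{\partial\phi}\ln|\theta(e^{i\phi}y)|^2=\sum_{k\in\Z}\frac{2q^ky\sin\phi}{1-2q^ky\cos\phi+q^{2k}y^2},\qquad y\in\R^*.\]
It has the sign of $y$. Its mean over the circle $\R_{>0}/q^\Z$ is
\[\frac1r\int_0^\infty\frac{2\sin\phi\,dy}{1-2y\cos\phi+y^2}=\frac{2(\pi-\phi)}r,\]
and its mean over $\R_{<0}/q^\Z$ is $-2\phi/r$. Hence $\partial_\phi g$ has mean $-2/r$ on both circles. Define $\Sigma:\Z^2\to\R$ by $\Sigma(0,0)=0$ and
\[\Sigma(i+1,j)-\Sigma(i,j)=g(t^{-i}\om_-),\qquad\Sigma(i,j+1)-\Sigma(i,j)=g(t^{-j}\om_+).\]
Along a line $|v|=\mathrm{const}$, the function $\Sigma$ decreases as $v_+$ increases, with steps of size between $c$ and $C$. Put $d(v,v')=(\Sigma(v')-\Sigma(v))/\sqrt n$.

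\begin{lemma}\label{lem:diffusive}
There are $c,K>0$ such that for all large $n$, uniformly in $\om$, $v$ and $v'$,
\[\sum_{u':\ d(v,u')\le-2}S(v,u')\ge c,\qquad\sum_{u:\ 2\le d(u,v')\le K}S(u,v')\ge c.\]
\end{lemma}

\begin{proof}
In the factor $w(z_k)/\kappa(\om(k-1))$, take $z_k$ as the representative of the corresponding component of $\om(k-1)$. We see that this factor depends on $\phi$ only through $|\theta(e^{i\phi}y_k)|^2$, where $y_k$ is the other component. For a configuration counted in $S(v,v')$, the numbers $y_k$ are
\[t^{-i}\om_-\quad(v_+\le i<v'_+)\qquad\text{and}\qquad t^{-j}\om_+\quad(v_-\le j<v'_-).\]
Thus $\sum_kg(y_k)=\Sigma(v')-\Sigma(v)$. By unique ergodicity of an irrational rotation, $\sum_k\partial_\phi g(y_k)=-2n/r+o(n)$, uniformly in $\om,v,v'$.

By Taylor's formula, replacing $\phi$ with $\phi+h/\sqrt n$ multiplies $S(v,v')$ by
\[\exp\big(h\,d(v,v')-h^2/r+o(1)\big).\]
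The estimates \eqref{rowcol} hold uniformly for angles near $\phi$. Therefore
\begin{equation}\label{mgf}
c_1e^{h^2/r}\le\int e^{hx}\,m(dx)\le C_1e^{h^2/r},\qquad n\ge n_0(h),
\end{equation}
where $c_1,C_1$ do not depend on $h$. Here $m$ is either the image of the weights $S(v,\cdot)$ under $d(v,\cdot)$, or the image of $S(\cdot,v')$ under $d(\cdot,v')$.

Choose $h>0$ with $C_1e^{2h}\le\frac14c_1e^{h^2/r}$. Then choose $K$ with $C_1e^{4h^2/r-hK}\le\frac14c_1e^{h^2/r}$. By \eqref{mgf} at $0$ and at $2h$, each of the sets $\{x<2\}$ and $\{x>K\}$ contributes at most $\frac14c_1e^{h^2/r}$ to $\int e^{hx}m(dx)$. Hence $m([2,K])\ge\frac12c_1e^{h^2/r-hK}$. The same argument with $-h$ bounds $m([-K,-2])$ from below.
\end{proof}

\subsection{Log-supermodularity}

In this subsection we also list configurations in the order of the real line, $x_{(1)}<\dots<x_{(N)}$. A sequence is a configuration of phase $\om$ exactly when
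\[x_{(i)}\in\om_-t^{i-1}q^\Z\cup\om_+t^{N-i}q^\Z,\qquad x_{(i)}\le\min(tx_{(i+1)},t^{-1}x_{(i+1)}).\]
The last expression is increasing in $x_{(i+1)}$. So these configurations form a distributive lattice under the coordinatewise maximum $\vee$ and minimum $\wedge$.

\begin{lemma}\label{lem:fkg}
For $N$-point configurations of the same phase, $\nu(X)\nu(Y)\le\nu(X\vee Y)\nu(X\wedge Y)$.
\end{lemma}

\begin{proof}
Suppose that lowering the $i$th coordinate of a configuration from $b$ to $a<b$ gives another configuration. We claim that the ratio of the new weight to the old one is a nonincreasing function of the other coordinates.

For $x>0$, both fractions in $\varrho_x(y)$ are positive and decreasing in $y$ on $(-\infty,qtx]$ and on $[x/t,\infty)$. When $x$ moves to $qx$, the points to its left lie in the first half-line and the points to its right lie in the second. So \eqref{ratio} proves the claim for $0<a<b$. Since $\varrho_x(y)=\varrho_{-x}(-y)$, it also proves the claim for $a<b<0$.

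If $a<0<b$, the signs of the other coordinates are determined by their indices, and by Lemma \ref{lem:nu}(i) the moving point can be listed last. The ratio then equals $w(t^{1-N}a)/w(t^{1-N}b)$ times the product, over the other points $y$, of
\[\frac{\psi(a/y)}{\psi(b/y)}=\prod_{k\ge0}\frac{\varrho_{q^kb}(y)}{\varrho_{q^ka}(y)}.\]
This is decreasing on $(-\infty,a/t]$ and on $[b/t,\infty)$. The claim is proved.

Now pass from $X\vee Y$ to $X$, and from $Y$ to $X\wedge Y$, by lowering each coordinate with $y_{(i)}>x_{(i)}$ from $y_{(i)}$ to $x_{(i)}$, in increasing order of $i$. All intermediate sequences are configurations. At each step the other coordinates in the first chain are at least those in the second. Therefore $\nu(X)/\nu(X\vee Y)\le\nu(X\wedge Y)/\nu(Y)$.
\end{proof}

The four functions theorem of Ahlswede and Daykin \cite{AD} states, in particular, that a weight with the property in Lemma \ref{lem:fkg} satisfies
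\[\nu(\mathcal A)\nu(\mathcal B)\le\nu(\mathcal A\vee\mathcal B)\nu(\mathcal A\wedge\mathcal B)\]
for all finite subsets $\mathcal A,\mathcal B$ of the lattice. Here $\mathcal A\vee\mathcal B=\{X\vee Y:X\in\mathcal A,\,Y\in\mathcal B\}$, and similarly for $\wedge$.

\begin{lemma}\label{lem:tp2}
Let $|u|=|v|$ and $|u'|=|v'|=|v|+n$. If $u_+>v_+$ and $u'_+>v'_+$, then
\[S(u,v')S(v,u')\le C\,S(u,u')S(v,v').\]
\end{lemma}

\begin{proof}
Shifting the origin of $\Z^2$, and $\om$ with it, we may assume $u,v\in\Z^2_{\ge0}$. Let $m=|u|$. Fix $x^\pm\in\om_\pm q^\Z$ with $|x^\pm|\ge\la^{-1}$. For $a\in\{u,v\}$ let
\[O_a=\{t^ix^+:0\le i<a_+\}\cup\{t^jx^-:0\le j<a_-\}.\]
Let $\mathcal A(a,a')$ be the set of configurations $O_a*Y$ with $Y$ tame of type $a'-a$. Every such $Y$ follows $O_a$, so $\nu(\mathcal A(a,a'))\asymp\nu(O_a)S(a,a')$.

The set $\mathcal A(a,a')$ consists of the $(m+n)$-point configurations with three properties: they have $a'_+$ positive points, their part in $\{|x|>t^m/\la\}$ is $O_a$, and they have no point with $|x|<\la t^{m+n-1}$. From this description,
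\[\mathcal A(u,v')\vee\mathcal A(v,u')\subset\mathcal A(u,u'),\qquad\mathcal A(u,v')\wedge\mathcal A(v,u')\subset\mathcal A(v,v').\]
Apply the four functions theorem and cancel $\nu(O_u)\nu(O_v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
At least $c\sqrt n$ consecutive points $v'$ satisfy $|d(v,v')|\le1$. Fix one of them and put
\begin{align*}
I&=\{u:\ |u|=|v|,\ \ \Sigma(v)-(K+1)\sqrt n\le\Sigma(u)<\Sigma(v)\},\\
I'&=\{u':\ |u'|=|v'|,\ \ \Sigma(u')<\Sigma(v')\}.
\end{align*}
The set $I$ contains every $u$ with $2\le d(u,v')\le K$, and $I'$ contains every $u'$ with $d(v,u')\le-2$. Sum the inequality of Lemma \ref{lem:tp2} over $I\times I'$. Using Lemma \ref{lem:diffusive} and \eqref{rowcol}, we obtain
\[c^2\le\sum_{u\in I}S(u,v')\sum_{u'\in I'}S(v,u')\le C\,S(v,v')\sum_{u\in I}\sum_{u'}S(u,u')\le C\sqrt n\,S(v,v').\qedhere\]
\end{proof}

\section{Limit to the tail process}\label{sec:limit}

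\subsection{A minorization}

Now $\tau$ is arbitrary again. The \emph{class} of a phase $\om$ is the closure of $\{\om[j,-j]:j\in\Z\}$. For rational $\tau$ it has $b$ elements, where $t^b$ generates $q^\Z\cap t^\Z$. For irrational $\tau$ it is the circle on which $\om_+\om_-$ is constant modulo $q^\Z$. All phases $\om[v]$ with $|v|=k$ lie in the class of $\om[k,0]$. Let $\langle H\rangle_\om$ be the average of a function $H$ over the class of $\om$.

A \emph{start} is a pair $\xi=(\om,U)$, where $U$ is a good $m$-point configuration of phase $\om$, possibly empty. Put $\om_\xi=\om[U]$ and $\hgt\xi=\hgt U$. Let $P_\xi$ be the law of $t^{-m}X_{>m}$ under $P^\om(\,\cdot\mid X_{\le m}=U)$, and let $\E_\xi$ denote its expectation. Conditioning $P_\xi$ on the points up to a good time produces another start.

By \eqref{gibbs}, the density of $P_\xi$ with respect to $P^{\om_\xi}$ is proportional to $\Psi(U,Y)\mathbf 1\{Y\text{ follows }U\}$. Hence
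\begin{equation}\label{starts}
P_\xi\le CP^{\om_\xi},\qquad\epsilon_R:=\sup_{\hgt\xi\ge R}\|P_\xi-P^{\om_\xi}\|_{\mathrm{TV}}\to0\quad(R\to\infty).
\end{equation}
The first bound follows from \eqref{cylinder}. For the second, note that the function above is bounded, and equals $1+O(R^{-1/2})$ on $\{|y_1|\le\sqrt R\}$. The $P^{\om_\xi}$-probability of this set tends to $1$ uniformly.

\begin{lemma}\label{lem:doeblin}
For every $R\ge\la$ there is $c_R\in(0,1)$ such that
\[\E_\xi\big[H(\om(k));\ |z_k|\ge R\big]\ge c_R\langle H\rangle_{\om_\xi[k,0]}-o(1),\qquad k\to\infty.\]
The error is uniform over all starts and over any bounded equicontinuous family of functions $H\ge0$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose $p'$ with $q\la t^{-p'}\ge R$. Let $i,j\ge p'$, and let $Y$ be tame with $n=k-2p-i-j$ points. By three applications of \eqref{extend},
\[P_\xi\big(X_{\le k}=\Lambda(p,p)*Y*\Lambda(i,j)\big)\ge c(i,j)\,\nu(Y).\]
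On this event $|z_k|\ge R$.

If $\tau$ is rational, use $(i,j)=(p'+l,\,p'+b-l)$ with $0\le l<b$. For each $Y$, these ladders lead to all $b$ phases of the class. Summing over $Y$ by \eqref{tame} gives the claim.

If $\tau$ is irrational, use $i=j=p'$. By Proposition \ref{prop:local}, the left-hand side is at least $c'/\sqrt n$ times the sum of $H$ over $\lceil c\sqrt n\rceil$ consecutive points of an orbit of the rotation $\om\mapsto\om[1,-1]$. These points become uniformly equidistributed in the class.
\end{proof}

\subsection{Loss of memory}

An \emph{observable of range $A$} is a sequence of Borel functions with values in $[0,1]$ of the form
\[f_n(X)=f\big(t^{-n}X\cap[-A,A],\ \#\{x\in X:|x|>At^n\}-n\big),\qquad n\ge0.\]
For irrational $\tau$ we also require each $f_n$ to be continuous on $\mathcal X$. Note that
\begin{equation}\label{shift}
f_n(X)=f_{n-m}(t^{-m}X_{>m})\qquad\text{if }m\le n\text{ and }|x_m|>At^n.
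\end{equation}

\begin{theorem}\label{thm:memory}
For every observable there is a continuous function $\bar f$ on $\Omega$, constant on classes, such that
\begin{equation}\label{memory}
\sup_\xi\big|\E_\xi f_n-\bar f(\om_\xi[n,0])\big|\to0,\qquad n\to\infty.
\end{equation}
Moreover $\int f_n\,dQ-\bar f(\om[n,0])\to0$ for every probability measure $Q\ll P^\om$. For rational $\tau$, both limits are uniform over the observables of a given range.
\end{theorem}

\begin{proof}
Let $f_n^-(\om)$ and $f_n^+(\om)$ be the infimum and the supremum of $\E_\xi f_k$ over all $k\ge n$ and all starts $\xi$ such that $\om_\xi[k,0]$ is in the class of $\om$. Let $\Delta_n=\sup_\om(f_n^+(\om)-f_n^-(\om))$. For rational $\tau$, take the supremum also over all observables of range $A$. The sequence $\Delta_n$ decreases to a limit $\Delta$. We show that $\Delta=0$.

Fix $R\ge\la$ and $L$ with $\la t^{-L}>A$. Put $G(\om')=\int f_{2L}\,dP^{\om'}$. This function is continuous by Theorem \ref{thm:exist}. Fix $\om$, and abbreviate
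\[f^\pm=f_L^\pm(\om),\qquad\bar G=\langle G\rangle_{\om[-2L,0]}.\]

Let $k>2L$, and let $\xi$ be a start with $\om_\xi[k,0]$ in the class of $\om$. Let $T$ be the first good time $\ge k-2L$. By \eqref{lambda} and \eqref{starts}, $P_\xi(T>k-L)\le C2^{-L}$.

On the event $T\le k-L$ we have $|x_T|>At^k$. So by \eqref{shift}, the conditional expectation of $f_k$ given $X_{\le T}$ lies in $[f^-,f^+]$. On the smaller event $|z_{k-2L}|\ge R$ we have $T=k-2L$. There the conditional expectation is also within $\epsilon_R$ of $G(\om(k-2L))$, by \eqref{starts}. Therefore
\[\E_\xi f_k\le f^++C2^{-L}-\E_\xi\Big[\big(f^+-G(\om(k-2L))-\epsilon_R\big)_+;\ |z_{k-2L}|\ge R\Big].\]
Apply Lemma \ref{lem:doeblin}, and argue in the same way from below. We get
\begin{align*}
\E_\xi f_k&\le f^++C2^{-L}-c_R(f^+-\bar G-\epsilon_R)+o(1),\\
\E_\xi f_k&\ge f^--C2^{-L}+c_R(\bar G-f^--\epsilon_R)-o(1)
\end{align*}
as $k\to\infty$. The errors are uniform in $\om$ and $\xi$. For rational $\tau$ they are also uniform in the observable, because $\Omega$ is finite. Subtracting,
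\[\Delta\le(1-c_R)\Delta_L+2c_R\epsilon_R+2C2^{-L}.\]
Letting $L\to\infty$ gives $\Delta\le2\epsilon_R$. Letting $R\to\infty$ gives $\Delta=0$.

Thus \eqref{memory} holds with $\bar f=\lim f_n^\pm$. The function $\bar f$ is continuous, being the uniform limit of $\om\mapsto\int f_n\,dP^{\om[-n,0]}$.

Finally, by martingale convergence, any $Q\ll P^\om$ is a limit in total variation of measures whose density depends only on some $X_{\le m}$. Each of these is a countable convex combination of measures $P^\om(\,\cdot\mid X_{\le m'}=U)$ with $U$ good. For such conditional measures the claim follows from \eqref{shift} and \eqref{memory}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q\ll P^\zeta$. This includes $Q=M$. The functions $\bar f$ do not involve $Q$, $\al$ or $\be$.

(i) We have $\zeta[bn,0]=\zeta$. By Theorem \ref{thm:memory}, for each $A$ the $Q$-law of $t^{-bn}X\cap[-A,A]$ converges in total variation, to a limit independent of $Q$. These limits are consistent in $A$, and they define a $t^b$-invariant process $M^{\ga,\de}$. Taking $A=1$ gives $\dist_s(Q,M^{\ga,\de})\to0$ along $s=t^{bn}$. Since $\dist_s$ is monotone in $s$, this proves (i).

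(ii) Continuous functions on $\Conf$ that depend only on a bounded part of the line are dense in $C(\Conf)$. After an affine normalization, each of them defines an observable $f_n(X)=f(t^{-n}X)$. By Theorem \ref{thm:memory} and compactness of $\Conf$, the measures $t^{-n}P^{\om[-n,0]}$ converge weakly. The limit depends only on $\sigma=\om_+\om_-$, and it is continuous in $\sigma$. Call it $M_\sigma^{\ga,\de}$. Replacing $n$ by $n+1$ gives $t^{-1}M_\sigma^{\ga,\de}=M_{\sigma/t}^{\ga,\de}$. The last assertion of (ii) is the statement about $Q$ in Theorem \ref{thm:memory}.
\end{proof}

\section{The scaling symmetries of the tail}\label{sec:symmetry}

That bounded fluctuations of the number of particles force a breaking of translation symmetry is a general principle, due to Aizenman, Goldstein and Lebowitz \cite{AGL}. Step 2 below adapts their idea.

\begin{proof}[Proof of Theorem \ref{thm:periods}]
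If $\rho\in q^\Z\cap t^\Z$, then $\tau$ is rational and Theorem \ref{thm:main}(i) gives the convergence. Conversely, suppose that $\rho^{-n}M$ converges. By Theorem \ref{thm:main} we may assume $M=P^\zeta$. For $0<s\le1$ put
\[D(s)=\#\{x\in X:|x|>s\}-\log_ts,\qquad A_J(s)=\frac1J\int_0^JD(st^u)\,du.\]
By \eqref{tails}, the variables $D(s)$ have uniformly exponential tails. In particular
\begin{equation}\label{meanA}
\E A_J(\rho s)-\E A_J(s)=O(1/J).
\end{equation}

\emph{Step 1: $\operatorname{Var}A_J(s)\to0$ as $J\to\infty$, uniformly in $s$.} Let $d_n=\int_0^1D(t^{n+u})\,du$. It suffices to show that $\operatorname{Cov}(d_m,d_n)\to0$ uniformly as $n-m\to\infty$. By the tail bound we may truncate $d_n$. After an affine normalization it is then an observable of range $1$.

Let $T$ be the first good time $\ge(m+n)/2$. By \eqref{tails} and \eqref{lambda}, with probability tending to $1$ we have $T\le(m+3n)/4$ and $|x_T|<t^{m+1}$. On this event $d_m$ is determined by $X_{\le T}$. By \eqref{memory}, the conditional expectation of the truncated $d_n$ given $X_{\le T}$ is within $o(1)$ of a nonrandom number. So the covariance tends to $0$.

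\emph{Step 2: $\rho\in t^\Z$.} Choose $a\in(0,1)$ such that the limit process almost surely has no point at $\pm a$. Put $s_n=a\rho^n$ and $B_n=D(s_n)-A_J(s_n)$. For fixed $J$, the variable $B_n$ is a fixed function of $\rho^{-n}X$, and this function is almost surely continuous for the limit law. Hence $\E e^{2\pi iB_n}$ converges as $n\to\infty$.

On the other hand $D(s_n)\equiv-\log_ts_n\pmod1$. By Step 1,
\[\E e^{2\pi iB_n}=\exp\big(-2\pi i(\log_ts_n+\E A_J(s_n))\big)+o(1)\qquad(J\to\infty),\]
uniformly in $n$. Comparing $n$ with $n+1$ and using \eqref{meanA}, we get $\log_t\rho\in\Z$.

\emph{Step 3: $\rho\in q^\Z$.} Let $y^\pm$ be the outermost positive and negative points of $X\cap[-s_n,s_n]$. Then
\[y^+y^-\in\zeta_+\zeta_-\,t^{\#\{|x|>s_n\}}\,q^\Z,\]
so that
\[B_n':=\log_q|y^+y^-/s_n^2|-\tau B_n\equiv\log_q|\zeta_+\zeta_-|-\log_qs_n+\tau A_J(s_n)\pmod1.\]
Let $\chi:\Conf\to[0,1]$ be continuous. Assume that $\chi=1$ if both signs occur in $\{qt\la\le|x|\le\la\}$, and that $\chi=0$ unless both signs occur in $\{qt\la/2<|x|<1\}$.

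We have $\E\chi(s_n^{-1}X)\ge c$. Indeed, if $t^m\le s_n<t^{m-1}$, then with probability at least $c$ the time $m$ is good and is followed by the ladder $\Lambda(p,p)$. Now repeat Step 2 with $\E[\chi(s_n^{-1}X)e^{2\pi iB_n'}]$ in place of $\E e^{2\pi iB_n}$. This gives $\log_q\rho\in\Z$.
\end{proof}

\section{The projection property of the basic hypergeometric kernel}\label{sec:projection}

In this section and the next, $t=q$ and $K=K^{\al,\be,\ga,\de}$. By \cite[Thm.~5.2]{GO} and \cite[\S2]{CGO}, the correlation functions of $M$ are the principal minors of $K$, and $K(x,y)=K(y,x)$.

\begin{proof}[Proof of Theorem \ref{thm:projection}]
Let $\mathbf1_x$ be the indicator of the event $x\in X$. For $x\ne y$ we have $K(x,y)^2=-\operatorname{Cov}(\mathbf1_x,\mathbf1_y)$. This is the limit of the same quantity for the orthogonal polynomial ensembles \eqref{integer}, where it is nonnegative. So $K$ is real. The principal minors of $K$ and of $1-K$ are probabilities. Hence $K$ is a self-adjoint operator with $0\le K\le1$.

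Fix $x\in\mathfrak L$, and let $D_n=\#\{y\in X:|y|>q^n\}-n$. If $q^n<|x|$, then
\[\operatorname{Cov}(\mathbf1_x,D_n)=K(x,x)-\sum_{|y|>q^n}K(x,y)^2.\]
Apply Theorem \ref{thm:memory} to $M$ and to $M(\,\cdot\mid x\in X)$. It shows that the total variation distance between the two laws of $D_n$ tends to $0$. By \eqref{tails}, the variables $D_n$ are uniformly integrable under both measures. So the covariance tends to $0$, which means that $K(x,x)=K^2(x,x)$.

The operator $K-K^2$ is nonnegative and has zero diagonal. Therefore it is zero.
\end{proof}

\section{The rate of convergence to the elliptic tail kernel}\label{sec:rate}

The following lemma is the determinantal counterpart of the trace-distance bound for free-fermionic states in \cite{BMEL}. We include a direct proof.

\begin{lemma}\label{lem:trace}
Let $K_0,K_1$ be self-adjoint operators on $\ell^2(\mathfrak X)$, where $\mathfrak X$ is countable, with $0\le K_0,K_1\le1$. The total variation distance between the corresponding determinantal measures is at most the trace norm $\|K_1-K_0\|_1$.
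\end{lemma}

\begin{proof}
We may assume that $\mathfrak X$ is finite. The measure with kernel $L$ gives a set $X$ the mass $\mathbb P_L(X)=(-1)^{\#(\mathfrak X\setminus X)}\det(L-\mathbf1_{\mathfrak X\setminus X})$. Let $\Pi$ be a rank-one orthogonal projection, and let $L'=(1-\Pi)L(1-\Pi)$.

The derivative of the determinant in the direction $\Pi$ is the determinant of the compression to $\ker\Pi$. So the derivative of $\mathbb P_L(X)$ in this direction equals $\mathbb P_{L'+\Pi}(X)-\mathbb P_{L'}(X)$. If $0\le L\le1$, this is a difference of two probability measures. Hence the probability of any event has derivative at most $1$ in absolute value. Now diagonalize $K_1-K_0$ and integrate along the segment from $K_0$ to $K_1$.
\end{proof}

We recall the formulas that we need from \cite{CGO}. Put
\[p_1(x)=\sqrt{|x|}\,\frac{\theta(\de x)}{\sqrt{\theta(\ga x,\de x)}},\qquad p_2(x)=\sqrt{|x|}\,\frac{\theta(\ga x)}{\sqrt{\theta(\ga x,\de x)}}.\]
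The process $M^{\ga,\de}$ is determinantal, and its kernel $K^{\ga,\de}$ is an orthogonal projection \cite[Thms.~1.1 and 1.3]{CGO}. With nonzero constants $\mathfrak C$ and $C^{\ga,\de}$,
\[K(x,y)=\mathfrak C\,\frac{\mathfrak F_1(x)\mathfrak F_0(y)-\mathfrak F_0(x)\mathfrak F_1(y)}{x-y},\qquad K^{\ga,\de}(x,y)=C^{\ga,\de}\,\frac{p_1(x)p_2(y)-p_2(x)p_1(y)}{x-y},\]
where the diagonal values are defined by continuity. Let $\ga\ne\de$. It is shown in the proof of \cite[Thm.~4.1]{CGO} that $\mathfrak F_j=a_jp_1+b_jp_2$ for small $|x|$, where
\[a_j(x)=\de^{j-1}\sqrt{\frac{(\al x)_\infty}{(\be x)_\infty}}\ \frac{(\al q^{j-1}/\ga,\ \be q^{j-1}/\ga)_\infty}{(\de/\ga,\ \al\be q^{2j-2}/(\ga\de))_\infty}\ {}_2\phi_1\!\left(\begin{matrix}\be q^{j-1}/\de,\ \ga q^{2-j}/\al\\ q\ga/\de\end{matrix}\,\Big|\,\al x\right)\]
and $b_j$ is obtained from $a_j$ by exchanging $\ga$ and $\de$. It is also shown there that $\mathfrak C\cdot(a_1b_0-a_0b_1)(0)=C^{\ga,\de}$.

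\begin{proof}[Proof of Theorem \ref{thm:rate}]
The functions $a_j,b_j$ are holomorphic near $0$. Let $\mathbf u_j=(a_j,b_j)^{\mathsf T}$, and put
\[\mathcal M(x,y)=\mathbf u_1(x)\mathbf u_0(y)^{\mathsf T}-\mathbf u_0(x)\mathbf u_1(y)^{\mathsf T},\qquad\mathcal R(x,y)=\mathfrak C\,\frac{\mathcal M(x,y)-\mathcal M(x,x)}{x-y}.\]
The matrix $\mathcal R$ is holomorphic near $(0,0)$. The matrix $\mathcal M(x,x)$ is antisymmetric, with upper right entry $(a_1b_0-a_0b_1)(x)$. Therefore
\begin{equation}\label{difference}
K(x,y)-K^{\ga,\de}(x,y)=h(x)K^{\ga,\de}(x,y)+\sum_{i,j=1}^2p_i(x)\mathcal R_{ij}(x,y)p_j(y),
\end{equation}
where $h$ is holomorphic and $h(0)=0$. For $x=\zeta_\pm q^m$ we have
\begin{equation}\label{pp}
p_1(x)^2=(q\ga/\de)^mp_1(\zeta_\pm)^2,\qquad p_2(x)^2=(q\de/\ga)^mp_2(\zeta_\pm)^2,\qquad p_1(x)p_2(x)=|x|.
\end{equation}

\emph{Upper bound.} Restrict \eqref{difference} to $|x|,|y|\le q^n$, with $n$ large. The first term has trace norm at most $\sum_{|x|\le q^n}|h(x)|=O(q^n)$. Expanding $\mathcal R$ in a power series writes the second term as a geometrically convergent sum of rank-one operators. Its trace norm is
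\[O\Big(\sum_{|x|\le q^n}\big(|p_1(x)|^2+|p_2(x)|^2\big)\Big)=O(\mu^n).\]
Now apply Lemma \ref{lem:trace}.

\emph{Lower bound.} The linear term of the series ${}_2\phi_1$ gives
\[\mathcal R_{11}(0,0)=\mathfrak C\,(a_0a_1'-a_1a_0')(0)=-\mathfrak C\,a_0(0)a_1(0)\,\frac{q\ga\,\big(1-\al\be/(q^2\ga\de)\big)}{1-q\ga/\de}.\]
No factor of \eqref{Z} vanishes, and $\al,\be\ne q\ga$. Hence $\mathcal R_{11}(0,0)\ne0$, and likewise $\mathcal R_{22}(0,0)\ne0$.

Let $x=\zeta_+q^m$. The value $K^{\ga,\de}(x,x)$ does not depend on $m$. So \eqref{difference} and \eqref{pp} give
\[K(x,x)-K^{\ga,\de}(x,x)=q^m\big(c_+(\ga/\de)^m+c_0+c_-(\de/\ga)^m\big)+O(q^m\mu^m),\qquad c_\pm\ne0.\]
The numbers $\ga/\de$, $1$, $\de/\ga$ are distinct, so their Vandermonde matrix is invertible. Consequently, among any three consecutive large values of $m$ there is one for which the left-hand side is at least $c\mu^m$ in absolute value. The left-hand side is the difference of the probabilities of the event $x\in X$ under $M$ and $M^{\ga,\de}$. This proves the lower bound for large $n$, and then for all $n$ by monotonicity.
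\end{proof}

\appendix

\section{The partition function}\label{app}

We prove Proposition \ref{prop:Z} by Aomoto's method of difference equations, which is also the method of \cite{IF}. Let $m(X)=\nu^\om(X)E_N(X)F(X)$ and $J_N(\al,\be)=\sum_Xm(X)$, where $\al,\be$ are now complex.

Suppose $|\al\be|\le q^{1+\eps}\ga\de$. For fixed $N$ we have $w(t^{1-k}x)\asymp|x|^{-2\tau(k-1)}w(x)$. So Lemma \ref{lem:edge}(ii), whose proof does not use Proposition \ref{prop:Z}, gives
\begin{equation}\label{majorant}
|m(X)|\le C_N\prod_{k=1}^N\min\big(|x_k|^{1+2\tau(N-k)},\ |x_k|^{-\eps-2\tau(k-1)}\big),
\end{equation}
locally uniformly in $\al,\be$. Thus $J_N$ is holomorphic in the domain $|\al\be|<q\ga\de$.

\smallskip\emph{Step 1: summation by parts.} Let $\al,\be$ be small and generic. Put $a=\al/q$, $b=\be/q$, $c=t^{1-N}\ga$ and $d=t^{1-N}\de$. For $x\in X$ put
\[B_x=\frac{(1-cx)(1-dx)}x\prod_{y\ne x}\frac{y-tx}{y-x},\qquad D_x=\frac{(1-ax)(1-bx)}x\prod_{y\ne x}\frac{y-x/t}{y-x}.\]
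By \eqref{ratio}, $m(X)B_x(X)=m(X')D_{qx}(X')$, where $X'$ is obtained by moving $x$ to $qx$. Moreover $B_x=0$ if $x$ cannot be moved to $qx$, and $D_x=0$ if $x$ cannot be moved to $x/q$.

Fix all coordinates except $x=x_{(i)}$, and sum $m(X)(B_x-D_x)$ over $x$. The sum telescopes. The boundary terms at $\pm\infty$ vanish by \eqref{majorant}. The boundary terms at $0$, when present, are $\lim_{x\to0^\pm}m(X)/x$. They cancel, because $m(X)/|x|$ has the same limit from both sides. Therefore
\begin{equation}\label{parts}
\sum_Xm(X)\sum_{x\in X}(B_x-D_x)\prod_{y\ne x}(u-y)=0.
\end{equation}
The series converges absolutely by \eqref{majorant}, since $|B_x-D_x|\le C(|x_1|+|x_{N-1}|^{-1})$ for $N\ge2$, while for $N=1$ the difference is linear in $x$.

\smallskip\emph{Step 2: the dependence on $\al,\be$.} Consider the operator
\[\mathcal Lf(u)=u^{-2}\Big[(1-cu)(1-du)\big(f(tu)-f(u)\big)+t(1-au)(1-bu)\big(f(u/t)-f(u)\big)\Big].\]
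On the polynomials $\varphi_j(u)=\prod_{i=0}^{j-1}(1-at^{-i}u)$ it acts by $\mathcal L\varphi_j=\ell_j\varphi_j+\mu_j\varphi_{j-1}$, where
\[\ell_j=cd(t^j-1)+tab(t^{-j}-1),\qquad\mu_j=cd(1-t^j)(1-at^{1-j}/c)(1-at^{1-j}/d).\]

Let $f_X(u)=\prod_{x\in X}(u-x)$. The polynomial $\ell_Nf_X-\mathcal Lf_X$ has degree less than $N$, and at $x\in X$ it takes the value $(1-t)(B_x-D_x)f_X'(x)$. By Lagrange interpolation, \eqref{parts} says that $f=\sum_Xm(X)f_X$ satisfies $\mathcal Lf=\ell_Nf$. Writing $f=\sum c_j\varphi_j$, we get $(\ell_N-\ell_j)c_j=\mu_{j+1}c_{j+1}$, where
\[\ell_N-\ell_j=-cd\,t^j(1-t^{N-j})\big(1-abt^{1-N-j}/(cd)\big).\]
The leading coefficient of $f$ is $J_N(\al,\be)=(-a)^Nt^{-N(N-1)/2}c_N$. Also $J_N(\al/q,\be)=a^Nf(1/a)=a^Nc_0$. Hence
\[J_N(\al/q,\be)=J_N(\al,\be)\prod_{i=0}^{N-1}\frac{(1-at^i/\ga)(1-at^i/\de)}{1-abt^i/(\ga\de)}.\]
The product $Z_N$ satisfies the same equation, and both functions are symmetric in $\al,\be$. So near the origin $J_N/Z_N$ is holomorphic and invariant under multiplication of either variable by $q$. Thus $J_N$ is a constant multiple of $Z_N$.

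\smallskip\emph{Step 3: the constant.} We use induction on $N$, starting from $J_0=Z_0=1$. Fix generic $\al,\be_0$ with $\al\be_0=q\ga\de$. Let $\be=(1-\epsilon)\be_0$ with $\epsilon\downarrow0$. Only configurations with $|x_1|\to\infty$ contribute to the limit of $\epsilon J_N$.

Write $X=\{x_1\}*Y$ with $x_1=\om_\pm q^{-k}$. As $k\to\infty$ we have $\Psi\to1$, and the factor of $m(X)$ that belongs to $x_1$ is asymptotic to
\[\frac{(1-\epsilon)^k}{\kappa(\om)}\cdot\frac{|\om_\pm|\,\theta(\al\om_\pm,\be\om_\pm)}{\theta(\ga\om_\pm,\de\om_\pm)}.\]
The sum over $Y$ is dominated by means of \eqref{majorant}. By the induction hypothesis it tends to $Z_{N-1}(t\al,t\be_0)$, for either sign of $x_1$. Next,
\[\sum_\pm\frac{|\om_\pm|\,\theta(\al\om_\pm,\be_0\om_\pm)}{\theta(\ga\om_\pm,\de\om_\pm)}=\frac{\kappa(\om)}{(q,t)_\infty}\,\theta(\al/\ga,\al/\de).\]
This is Weierstrass' three-term relation. Indeed, as functions of $\al$, both sides are theta functions of order two with the same multiplier, and they agree at $\al=\ga,\ \de,\ 1/\om_-$. (The case $\ga=\de$ follows by continuity.) We conclude that
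\[\lim_{\epsilon\to0}\epsilon J_N(\al,\be)=\frac{\theta(\al/\ga,\al/\de)}{(q,t)_\infty}\,Z_{N-1}(t\al,t\be_0).\]
By \eqref{Z}, $\epsilon Z_N(\al,\be)$ has the same nonzero limit. Hence $J_N=Z_N$. \qed

\end{document}
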